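\documentclass[aps,prd,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\K}{{\cal K}}
\newcommand{\N}{{\cal N}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Thick Gauge Vortices and the Limits of Baryogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thin cosmic strings are known to fail as agents of electroweak baryogenesis. Superconducting strings, which restore the electroweak symmetry over a far larger region, were left open. I prove from the diffusion equations for the plasma that a string moving at speed $v$ creates at most $\Theta T^2v^2$ baryons per unit length and time. The number $\Theta$ is fixed by the shape of the CP-violating source and by ratios of diffusion constants. It does not depend on the radius of the string or on any reaction rate, including the sphaleron rate. For one diffusing field, an exact solution comes within a factor of five of the bound. In the one-scale model of a long-string network the bound gives $n_b/s\lesssim10^{-16}\,\Theta$. Widening a string at fixed shape, for instance by raising its current, therefore cannot rescue the mechanism.
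\end{abstract}

\maketitle

\section{Introduction}

The visible universe is made of baryons and contains almost no antibaryons. The excess, measured against the entropy density $s$, is~\cite{Planck}
\be
n_b/s\simeq 8.7\times10^{-11}\ . \label{obs}
\ee
Generating it at the electroweak scale usually calls for a first order phase transition, which the standard model does not have.

Brandenberger, Davis, Prokopec and Trodden proposed that cosmic strings with electroweak-symmetric cores could replace the bubble walls~\cite{BDT,BDPT}. In Trodden's overview~\cite{Trodden} the outcome is
\be
\frac{n_b}{s}=\frac{n_b^{(0)}}{s}\,\delta_1\delta_2\ ,\qquad \delta_2\sim1-e^{-\Gamma R/v}\ . \label{old}
\ee
Here $n_b^{(0)}$ is the bubble wall result, $\delta_1$ the fraction of space swept by the strings, $R$ the radius of symmetry restoration, $v$ the string speed and $\Gamma$ the relaxation rate of baryon number. This estimate rewards thick strings, since $\delta_1\propto R$ and $\delta_2\to1$.

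The closest earlier work to mine is by Cline, Espinosa, Moore and Riotto~\cite{CEMR,Espinosa}. They showed that the yield of a slow string is of order $v^2$, and that ordinary strings miss (\ref{obs}) by ten orders of magnitude. Their coefficient of $v^2$ is proportional to the sphaleron rate per unit length, which grows as $R^2$. Two cases therefore remained. Superconducting strings were deferred because their currents are unknown, and extremely fat global strings were rejected only because they need tuned couplings. Recent work has concentrated on domain walls, for which Azzola, Matsedonskyi and Weiler found viable parameters and scaling laws in several limits~\cite{AMW}.

Here I bound the yield uniformly in the radius, the speed and the reaction rates, so that the current need not be known. The theorems are statements about the diffusion equations of thick-wall baryogenesis. Their cosmological application also uses a model of the network and of the string profile. For thin strings the numerical limit of Ref.~\cite{CEMR} remains the stronger one.

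\section{The Electroweak Plasma and Sakharov}

Sakharov's conditions~\cite{Sakharov} enter the transport equations as follows. Let species $i$ have baryon number $B_i$, chemical potential $\mu_i$ and net density $\chi_i\mu_i$. Put $\chi_B=\sum_iB_i^2\chi_i=2T^2/3$, and define vectors in the space of species by
\be
n_i=\sqrt{\chi_B\chi_i}\,\mu_i\ ,\qquad b_i=B_i\sqrt{\chi_i/\chi_B}\ .
\ee
Then $|b|=1$ and the baryon density is $b\cdot n$. For backgrounds that vary slowly over a mean free path, the equations of Refs.~\cite{CKN,JPT} take the form
\be
\partial_tn=D\nabla^2n-\K\,(n-c)+S\ , \label{transport}
\ee
with $D$ the diagonal matrix of diffusion constants. A reaction with rate coefficient $\gamma\geq0$ that changes the particle numbers by $\nu_i$ adds $\gamma\nu_i\nu_j/\sqrt{\chi_i\chi_j}$ to $\K_{ij}$. Thus $\K$ is symmetric and positive semidefinite. It contains the weak and strong sphalerons and the Yukawa and mass-flip processes, and it depends on position. I assume that it is bounded, but no result depends on the bound. Baryon number is violated where $\K b\neq0$.

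CP violation and the departure from equilibrium enter through the bias $c$ and the classical force source $S$. A varying CP-odd phase $\theta$ gives $c=T^2\dot\theta\,{\bf g}$, where ${\bf g}$ is a constant vector of length $g$. If $\theta$ multiplies the weak topological charge density, the equilibrium potentials are $\mu_i=B_i\dot\theta/3$, so ${\bf g}=2b/9$. If it is the phase of the top Yukawa coupling, one may take $\mu_{u_R}=-\mu_{t_R}=\dot\theta$, neglecting the up Yukawa coupling, so $g=\sqrt{2/3}$.

I shall also use the one-field model of local baryogenesis. There $n$ is the baryon density, $g=2/13$, and $\K=\Gamma=39\,\Gamma_{\rm sph}/4T^3$. The sphaleron rate per unit volume is $\Gamma_{\rm sph}\simeq8\times10^{-7}T^4$ in the symmetric phase, and sphalerons decouple in the bulk at $T_*\simeq132$ GeV~\cite{DRT}.

The third condition can be made quantitative at once. Take $S=0$ and $n=0$ initially, multiply (\ref{transport}) by $n$, and average over space. Since $n\cdot\K(c-n)\leq c\cdot\K c/4$, we have $d\langle|n|^2\rangle/dt\leq\langle c\cdot\K c\rangle/2$. In an expanding universe the same holds with $n/s$ and $c/s$ in place of $n$ and $c$. For ${\bf g}=2b/9$ one has $b\cdot\K b=27\,\Gamma_{\rm sph}/4T^3$, and so
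\be
\left(\frac{n_b}{s}\right)^2\leq\frac16\int dt\,\frac{T\,\langle\Gamma_{\rm sph}\dot\theta^2\rangle}{s^2}\ . \label{second}
\ee
This resembles the speed limits of stochastic thermodynamics~\cite{SFS}. It holds for defects of any shape in any state of motion, but is much weaker than the bound I shall obtain for strings.

\section{Symmetry Restoration around Thick Vortices}

Consider a straight string moving in the $x$ direction, with $(x,y)$ measured from its axis in the plasma frame. The profile of a round string is even in $x$, with or without Lorentz contraction. The sources are linear in the velocity at leading order in gradients. I therefore assume that $\K$ is even in $x$ and that
\be
c=T^2v\,a(x,y)\ ,\qquad S=T^2vD\,\sigma(x,y)\ , \label{sources}
\ee
where $a$ and $\sigma$ are smooth, integrable and odd in $x$. For a phase, $a=-{\bf g}\,\partial_x\theta$. The classical force gives a $\sigma$ with three derivatives of the background, of the type $(m^2\theta')''/T^2$ for a planar wall~\cite{JPT}.

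Define the shape number
\be
\Theta=\int d^2x\,\Big(|\partial_xa|+|x|\,|f|\Big)\ ,\qquad f=\nabla^2a+\sigma\ . \label{Theta}
\ee
Enlarging the string by a factor $L$ sends $a\to L^{-1}a({\bf x}/L)$ and $\sigma\to L^{-3}\sigma({\bf x}/L)$, which leaves $\Theta$ unchanged. For $\theta=\theta_0e^{-r^2/R^2}$ and $\sigma=0$,
\be
\Theta=\left(4\sqrt{2\pi/e}+32\pi/e^2\right)g\theta_0\simeq19.7\,g\theta_0\ . \label{gauss}
\ee
An edge of width $\delta\ll R$ raises $\Theta$ by a factor of order $(R/\delta)^2$. Lorentz contraction at typical network speeds changes it by a factor of order one.

Around a string with current $I$, the symmetry is restored by the magnetic field $I/2\pi r$, so that $R\propto I$~\cite{PD}. In local equilibrium the averaged condensates are functions of this field and of $T$. At a given temperature they depend only on $r/R$, and hence $\Theta$ is independent of the current. They should also be smooth functions if the transition is a crossover, as it is on the lattice in hypermagnetic fields up to about $2T^2$~\cite{AR}. The same scaling applies to a fat global string widened at fixed shape. Distortion of the profile by the plasma flow is considered in Theorem~\ref{flow}.

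\section{Bounds on Defect-Mediated Electroweak Baryogenesis}

The geometrical factor in (\ref{old}) is simple. A network with length $\xi^{-2}$ per unit volume sweeps a fraction $\delta_1\simeq2Rvt/\xi^2$ of space in a time $t$. The work lies in the cancellation between the two faces of the string. Let $F$ be the net baryon number made per unit length and time, with all washout included. The quantity that replaces $n_b^{(0)}\delta_2$ is then $F/2Rv$.

I start the plasma in local equilibrium, $n=c$. In coordinates moving with the string, $w=n-c$ obeys
\be
\partial_tw=D\nabla^2w+v\partial_xw-\K w+J\ ,\qquad J=T^2\left(v^2\partial_xa+vDf\right)\ .
\ee
Let $p$ be the bounded solution of the adjoint problem
\be
\partial_tp=D\nabla^2p-v\partial_xp-\K p\ ,\qquad p|_{t=0}=b\ . \label{adjoint}
\ee
It measures the baryon number left at time $t$ by a unit of charge injected at time zero. By Duhamel's formula, $\int b\cdot w(t)\,d^2x=\int_0^tdt'\int p(t')\cdot J\,d^2x$. Write $p_e$ and $p_o$ for the parts of $p$ even and odd in $x$. Since $c$ and $f$ are odd, the yield is exactly
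\be
F=T^2\int d^2x\,\left(v^2\,p\cdot\partial_xa+v\,p_o\cdot Df\right)\ . \label{yield}
\ee
The reaction rates now appear only through $p$.

\subsection{The uniform bound}

\begin{theorem}\label{main}
Suppose that all species have the same diffusion constant. Then for every $v$, $D$ and $\K$, and at all times,
\be
|F|\leq\Theta\,T^2v^2\ . \label{law}
\ee
In the one-field model the right-hand side may be halved.
\end{theorem}

\noindent{\it Proof.} I use Kato's inequality~\cite{Kato} and the method of images. Let a vector $h$ solve $\partial_th=D\nabla^2h\pm v\partial_xh-\K h$, and put $m=(|h|^2+\delta^2)^{1/2}$. The Cauchy--Schwarz inequality gives $m\nabla^2m\geq h\cdot\nabla^2h$, so
\be
(\partial_t-D\nabla^2\mp v\partial_x)\,m\leq-h\cdot\K h/m\leq0\ .
\ee
Letting $\delta\to0$ shows that $|h|$ is a subsolution of the equation without reactions. Taking $h=p$, the maximum principle gives $|p|\leq1$.

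Now let $\epsilon=e^{-vx/D}$, and on the half plane $x>0$ take
\be
h(x,y)=p(-x,y)-\epsilon\,p(x,y)\ .
\ee
Both terms solve $\partial_th=D\nabla^2h+v\partial_xh-\K h$. The first does so because $\K$ is even. The second does so because $(D\nabla^2+v\partial_x)(\epsilon p)=\epsilon\,(D\nabla^2-v\partial_x)p$.

The function $h$ is bounded, vanishes at $x=0$, and equals $(1-\epsilon)b$ at $t=0$. Since $1-\epsilon$ solves the equation without reactions, the maximum principle gives $|h|\leq1-\epsilon$. From $2p_o=(1-\epsilon)p-h$ we obtain
\be
|p_o|\leq1-e^{-v|x|/D}\leq v|x|/D\ . \label{odd}
\ee
Inserting this and $|p|\leq1$ in (\ref{yield}) proves (\ref{law}).

With one field, the maximum principle also gives $p\geq0$ and $h\geq0$, which halves (\ref{odd}). Because $\int\partial_xa\,d^2x=0$, we may replace $p$ by $p-1/2$ in the first term of (\ref{yield}), which halves that term too. $\square$

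\medskip
An additional source $T^2v^2\sigma_2$ of any symmetry just adds $\int|\sigma_2|\,d^2x$ to $\Theta$.

In the notation of (\ref{old}), the theorem says that $n_b^{(0)}\delta_2\leq\Theta T^2v/2R$. At fixed shape this factor falls at least as fast as $1/R$, and so cancels the growth of $\delta_1$. The reason is that a thick string passes slowly. The plasma has time to follow the bias, and the bias is only of order $T^2v/R$.

\subsection{An exact solution}

The bound has the correct dependence on all scales. Take the one-field model with $\sigma=0$, a radial phase $\theta(r)$, $\Gamma=0$ for $r>R$, and $\Gamma\to\infty$ for $r<R$. This describes a core with $\Gamma R\gg v$ and $\Gamma R^2\gg D$. With $k=v/2D$ and polar angle $\vartheta$, the steady solution of (\ref{adjoint}) vanishes in the core, and outside it is
\be
p=1-e^{kx}\sum_{m=-\infty}^{\infty}(-1)^m\frac{I_m(kR)}{K_m(kR)}K_m(kr)\,e^{im\vartheta}\ .
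\ee
The expansion $e^{-kx}=\sum_m(-1)^mI_m(kr)e^{im\vartheta}$ shows that $p=0$ at $r=R$. The Bessel Wronskian then gives $\partial_rp=e^{kx}\sum_m(-1)^me^{im\vartheta}/[RK_m(kR)]$ there. Green's identity reduces (\ref{yield}) to $F=D\oint c\,\partial_rp\,R\,d\vartheta$, so that
\be
F=gT^2v^2R\,\theta'(R)\,C(kR)\ ,\qquad C(z)=\frac{\pi}{z}\sum_{m=-\infty}^{\infty}(-1)^{m+1}\frac{I_m'(z)}{K_m(z)}\ . \label{exact}
\ee

When diffusion dominates, $z\to0$, the terms $m=\pm1$ give $C\to\pi$. In the opposite case $D=0$, each fluid element leaves the core with the value of $c$ on the trailing edge, $gT^2v\theta'(R)\sqrt{1-y^2/R^2}$. Integrating $v\,dy$ gives $C=\pi/2$. For the Gaussian phase these limits are $|F|=2.3$ and $1.2$ in units of $g\theta_0T^2v^2$. Theorem~\ref{main} allows $9.8$.

\subsection{Unequal diffusion constants}

Leptons diffuse much farther than quarks, and nonlocal baryogenesis makes use of this~\cite{BDPT}. Kato's inequality then fails, but the law survives with a larger constant. Let $[X]_r$ denote the root mean square of $|X|$ over the disc of radius $r$.

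\begin{theorem}\label{unequal}
Let the quarks have diffusion constant $D_q$, and let all other diffusion constants lie between $D_q$ and $\kappa^2D_q$. Suppose that $\K b$, $a$ and $\sigma$ vanish for $r>R$. Then the time-averaged yield obeys (\ref{law}) with $\Theta$ replaced by the scale-invariant number
\be
\Theta_\kappa=13(\kappa+1)\,\pi R^2\Big([\partial_xa]_R+R\,[Df/D_q]_R\Big)\ .
\ee
\end{theorem}

\noindent{\it Proof.} Use units in which $D_q=v=1$, so that $1\leq D\leq\kappa^2$ and $Db=b$. By (\ref{yield}) it is enough to show that
\be
[p]_R\leq12(\kappa+1)\ ,\qquad[p_o]_R\leq13(\kappa+1)R\ . \label{claims}
\ee
Average $p$ over time with weight $\alpha e^{-\alpha t}$. Then $p-b$ and its gradient are square integrable, and
\be
\alpha(p-b)+\partial_xp-D\nabla^2p+\K p=0\ . \label{steady}
\ee
The time average in the theorem is the limit $\alpha\to0$.

Put $\ell=\max(1,eR)$ and $\Lambda=\ln(\ell/R)\geq1$. Let $\varphi$ equal $1$ for $r<R$, equal $\ln(\ell/r)/\Lambda$ for $R<r<\ell$, and vanish beyond. Its $L^2$ norms satisfy
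\be
\Phi\equiv\|\nabla\varphi\|=\sqrt{2\pi/\Lambda}\ ,\qquad\|\varphi\|\leq\ell\Phi/2\ .
\ee
Set $q=p-(1-\varphi)b$, so that $\K p=\K q$. Multiply (\ref{steady}) by $\omega(x)q$, where $0\leq\omega\leq1$, and integrate. The reaction term is nonnegative. The $\alpha$ term is at least $-\alpha\|\varphi\|^2/4$, which vanishes in the limit and is omitted below. Hence
\be
\int d^2x\,\left(\omega\,q\cdot\partial_xp+\omega\,\nabla q\cdot D\nabla p+\omega'q\cdot D\partial_xp\right)\leq0\ . \label{energy}
\ee

First take $\omega=1$, and let $G^2=\int\nabla p\cdot D\nabla p$. The first term integrates to $\int\varphi\,b\cdot\partial_xp$, and the second to $G^2+\int\nabla\varphi\cdot\nabla(b\cdot p)$. Therefore
\be
\|\nabla p\|\leq G\leq\Phi+\|\varphi\|\leq(1+\ell/2)\,\Phi\leq3\ell\Phi/2\ . \label{G}
\ee

Next let $\omega$ fall linearly from $1$ to $0$ across the strip $|x|<\ell$, and let $Q$ be the $L^2$ norm of $q$ on that strip. Use $\nabla p=\nabla q-b\nabla\varphi$ and $\int\omega|\nabla\varphi|^2=2\int\omega(\partial_x\varphi)^2=\Phi^2/2$. The three terms of (\ref{energy}) are at least
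\be
\frac{Q^2}{4\ell}-\frac{Q\Phi}{2}\ ,\qquad-\frac{\Phi^2}{8}\ ,\qquad-\frac{\kappa QG}{2\ell}\ ,
\ee
the second by completing the square. It follows that
\be
Q\leq2\ell\Phi+2\kappa G+\Phi\sqrt{\ell/2}\leq3(\kappa+1)\,\ell\Phi\ .
\ee

If $\ell=eR$, then $[p]_R\leq Q/(\sqrt\pi R)\leq3\sqrt2\,e\,(\kappa+1)<12(\kappa+1)$, because $p=q$ in the core. If $\ell=1$, let a bar denote the root mean square over a circle. The Cauchy--Schwarz inequality along rays gives $|\bar p(r)-\bar p(r/R)|\leq G\sqrt{\Lambda/2\pi}\leq3/2$. Averaging over $r<R$ gives
\be
[p]_R\leq[p]_1+3/2\leq5/2+3\sqrt2\,(\kappa+1)\ .
\ee
This proves the first claim in (\ref{claims}), and with it the second when $R\geq1$.

For $R<1$ put $z=D^{1/2}p_o$. The odd part of (\ref{steady}) gives $z\cdot\nabla^2z\geq-|z|\,|\partial_xp_e|$. On each circle $z$ has zero mean, so $\oint|\partial_\vartheta z|^2\geq\oint|z|^2$. Let $j(r)$ be the root mean square of $|\nabla p|$ over the circle. Averaging over angles, and using $\bar z\,\bar z''\geq\oint z\cdot\partial_r^2z\,d\vartheta/2\pi$, we find in the sense of distributions
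\be
r^{-2}\left[r^3(\bar z/r)'\right]'=\bar z''+\bar z'/r-\bar z/r^2\geq-j\ .
\ee
Integrate once from the origin, where $z$ is regular, and again from $r$ to $r'>r$. Since $\int j^2u\,du\leq G^2/2\pi$,
\be
\frac{\bar z(r)}{r}-\frac{\bar z(r')}{r'}\leq\frac12\int_0^{r'}\min\!\left(1,\frac{u^2}{r^2}\right)j(u)\,du\leq\frac G2\sqrt{\frac{1/4+\ln(r'/r)}{2\pi}}\ .
\ee
Choose $r'=\kappa r/R$ and average over $r<R$. Here $\ell\leq e$, so $G\leq2.4\,\Phi$ by (\ref{G}), and $\Lambda\geq\max[1,\ln(1/R)]$. Thus
\be
[p_o]_R\leq[z]_R\leq\frac R\kappa\,[z]_\kappa+0.85\,R\sqrt{5/4+\ln\kappa}\ .
\ee
The hypotheses remain true when $R$ is enlarged to $\kappa$, so the first claim gives $[z]_\kappa\leq12\kappa(\kappa+1)$. The last term is less than $(\kappa+1)R$. $\square$

\medskip
The standard values run from $D_q\simeq6/T$ to $380/T$ for right-handed leptons~\cite{JPT}, so $\kappa\simeq8$. For $\theta=\theta_0(1-r^2/R^2)^3$ coupled to quarks, with $\sigma=0$,
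\be
\Theta_\kappa=117\pi\left(\sqrt{36/5}+\sqrt{288}\right)g\theta_0\simeq7\times10^3\,g\theta_0\ . \label{kappa}
\ee
I have not tried to optimize this constant.

\subsection{General flows}

A string with a large current can deflect the plasma and drive shocks. In the one-field model there is a bound that needs no symmetry, no steady motion and no smoothness of the bias. For a plasma velocity ${\bf u}({\bf x},t)$ in a periodic box, consider
\be
\partial_tn+\nabla\cdot({\bf u}n)=D\nabla^2n-\Gamma(n-c)\ , \label{one}
\ee
with ${\bf u}$ and $\Gamma$ smooth and $n=0$ initially. Write ${\cal D}=\partial_t+{\bf u}\cdot\nabla+D\nabla^2$.

\begin{theorem}\label{flow}
Let $\lambda({\bf x},t)>0$ be smooth and satisfy ${\cal D}(\lambda/\Gamma)\leq\lambda$ wherever $\Gamma>\lambda$. Let $B=\int\min(1,\lambda/\Gamma)\,n\,d^3x$ at the final time, so that baryons still inside the cores are discounted. Then
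\be
|B|\leq\int dt\,d^3x\,\min(\Gamma,\lambda)\,|c|\ .
\ee
\end{theorem}

\noindent{\it Proof.} Solve ${\cal D}p=\Gamma p$ backwards from the final value $\min(1,\lambda/\Gamma)$. Then $0\leq p\leq1$, and (\ref{one}) gives $B=\int dt\,d^3x\,\Gamma pc$. In the region $\Gamma>\lambda$ we have $({\cal D}-\Gamma)(p-\lambda/\Gamma)\geq0$. On the boundary of that region, and at the final time, $p\leq\lambda/\Gamma$. The maximum principle extends this inequality to the whole region. Hence $\Gamma p\leq\min(\Gamma,\lambda)$ everywhere. $\square$

\medskip
A constant $\lambda$ is admissible if it exceeds $-(\partial_t+{\bf u}\cdot\nabla)\ln\Gamma+D(|\nabla\ln\Gamma|^2-\nabla^2\ln\Gamma)$. The first term is the rate at which sphalerons switch off along a flow line. A sudden switching on, as in shock heating, only lowers that term.

As an estimate, let $\ln\Gamma$ fall by at most $\beta$ in a time $R/v$, and let the string be thick enough for the diffusive terms to be negligible. Then $\lambda\simeq\beta v/R$. If the total variation of $\theta$ along a flow line is $\Delta\theta$, then $\int|\dot\theta|\,d^2x\simeq2Rv\Delta\theta$. The radius cancels again, and we recover (\ref{law}) with $\Theta\simeq2g\beta\Delta\theta$.

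\subsection{The final asymmetry}

As in Refs.~\cite{Trodden,CEMR}, I add the yields of independent segments of long string. The baryon density then grows at the rate $F/\xi^2$, so the network enters only through $\N=(vt/\xi)^2$.

In the one-scale model~\cite{MS}, with friction length $\ell_f$ and negligible acceleration,
\be
2\dot\xi=2H\xi+\xi v^2\left(2H+\ell_f^{-1}\right)+\tilde cv\ ,\qquad v\left(2H+\ell_f^{-1}\right)=\tilde k/\xi\ .
\ee
For $\xi\propto t^\nu$ and $H=1/2t$ the friction length cancels, leaving $vt/\xi=(2\nu-1)/(\tilde k+\tilde c)$, where $\tilde c\simeq0.23$. The friction era has $\nu=5/4$ and $\tilde k\simeq0.9$, so $\N\simeq2$. Free scaling has $\nu=1$ and $\tilde k\simeq0.18$, so $\N\simeq6$. The dense, strongly damped scaling networks that large currents can produce~\cite{DD} are correspondingly slow, and do no better in this model.

Sphalerons in the bulk erase what is made before $T_*$. I integrate (\ref{law}) over all later times, with $s=2\pi^2g_*T^3/45$, $g_*=106.75$, and $\N$ and $\Theta$ at their largest values. The result is
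\be
\left|\frac{n_b}{s}\right|\leq\frac{90}{\pi^2g_*}\,\N\Theta\,\frac{H(T_*)}{T_*}\simeq1.6\times10^{-17}\,\N\Theta\ . \label{final}
\ee
The radius, current, tension and sphaleron rate have all dropped out. Reaching (\ref{obs}) requires $\N\Theta\gtrsim5\times10^6$.

For $\N=6$ and $\theta_0=1$, the example profiles give the following values.
\begin{center}
\begin{tabular}{lc}
\hline
Case & $|n_b/s|$\\
\hline
Limits of the exact solution (\ref{exact}), $g=2/13$ & $(2\mbox{--}3)\times10^{-17}$\\
Theorem~\ref{main} with (\ref{gauss}), $g=\sqrt{2/3}$ & $<2\times10^{-15}$\\
Theorem~\ref{unequal} with (\ref{kappa}), $g=\sqrt{2/3}$ & $<6\times10^{-13}$\\
Estimate from Theorem~\ref{flow}, $g=2/13$, $\beta=100$, $\Delta\theta=2$ \quad & $\lesssim6\times10^{-15}$\\
Equation (\ref{second}), Gaussian phase & $<7\times10^{-13}$\\
\hline
\end{tabular}
\end{center}
The last line uses $\langle\dot\theta^2\rangle=\pi\theta_0^2\N/2t^2$ and the symmetric phase sphaleron rate. It does not assume that the segments act independently on the plasma.

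\section{Conclusions}

Within the diffusion approximation, the $v^2$ suppression found in Ref.~\cite{CEMR} for slow strings holds at every speed, with a coefficient bounded independently of the core radius and of all reaction rates. The extra volume swept by a thicker string is offset by the weaker bias it exerts. Superconducting strings and very fat strings with smooth profiles and phases of order one therefore cannot produce the observed asymmetry. The solvable example falls short by more than six orders of magnitude, and the crudest of the bounds by two.

A string scenario of this kind must instead raise $\N\Theta$ above about $5\times10^6$. It would need an edge hundreds of times thinner than the core or more, such as a first order phase boundary, or a CP-odd phase with an enormous excursion, or far more moving string than a one-scale network contains. Small loops contribute to $\N$, and I have not counted them. Nor do the bounds cover baryon number stored on the string itself or released from helical magnetic fields, which are different mechanisms.

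\end{document}
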